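\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Sp{\mathbb{S}}
\def\B{\mathcal{B}}
\def\W{\mathcal{W}}
\def\Res{\mathcal{R}}
\def\mucs{\mu_{\mathrm{cs}}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fill}{fill}

\begin{document}
\title{Sphere products are isolated among manifolds with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A triangulated $d$-manifold with two linearly independent cohomology classes of positive degrees $i\leq j$ is shown to have at least $3(d+1)-2i-j$ vertices, and at least $4(d+1)-2i-2j$ vertices if it is centrally symmetric. The triangulations of sphere products due to Klee and Novik attain the second bound. It follows that, among manifolds with homology in a fixed degree, these $(2d+4)$-vertex examples are separated by a gap of linear size from every manifold with different homology. For fixed $k$, the connected sum of two copies of $\Sp^k\times\Sp^{d-k}$ is shown to need $3d+O(1)$ vertices in general and $4d+O(1)$ vertices in the centrally symmetric case. The proofs use products of zero-divisors to find several large, pairwise disjoint faces. Consequences for K\"uhnel's inequalities and for products of several spheres are also given.
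\end{abstract}

\section{Introduction}

Which manifolds have triangulations with few vertices? Does the list shrink if the triangulation must be centrally symmetric (cs), that is, must carry a free simplicial involution? Write $\mu(M)$ for the least number of vertices in a triangulation of $M$, and $\mucs(M)$ for the least number in a cs triangulation.

The first layer of the answer is known. Brehm and K\"uhnel \cite{BK} proved that a combinatorial $d$-manifold that is $(k-1)$-connected but not $k$-connected, where $1\leq k<d/2$, has at least $2d+4-k$ vertices. K\"uhnel \cite{Ku} triangulated a sphere bundle over the circle with $2d+3$ vertices. Klee and Novik \cite{KN} found cs triangulations of all products $\Sp^k\times\Sp^{d-k}$ with $2d+4$ vertices. For fixed $k$, these products therefore need $2d+O(1)$ vertices, with or without symmetry.

Much less is known about what comes next. For $1\leq k<d/2$, K\"uhnel's inequality for an $n$-vertex $d$-manifold with $k$-th Betti number $b_k$ reads
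\begin{equation}\label{kuhnel}
\binom{n-d+k-2}{k+1}\geq \binom{d+2}{k+1}\,b_k;
\end{equation}
see \cite{NS} and \cite[Section 4.3]{KN2} for its history and proofs. As $d\to\infty$, it gives $n\geq(1+b_k^{1/(k+1)}-o(1))d$. When $b_k=2$ and $k$ is large, this is barely more than $2d$. Singh \cite{Si} showed that equality does not occur in \eqref{kuhnel} for $k=1$, $b_1=2$ and $d\geq4$. Pave\v si\'c \cite{Pa} proved that a combinatorial $d$-manifold, $d\geq3$, whose fundamental group is not free has at least $3d+1$ vertices.

Long cup products also force many vertices. This goes back to Arnoux and Marin \cite{AM}, was developed by Govc, Marzantowicz and Pave\v si\'c \cite{GMP}, and recently led to the superpolynomial bounds of Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{FHMNV}. None of these results excludes simply connected manifolds with torsion, or with many independent homology classes in a fixed degree, and only slightly more than $2d$ vertices.

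Our main theorem shows that one extra cohomology class, over any field, costs about $d$ more vertices. In the cs case it costs about $2d$ more.

\begin{theorem}\label{main}
Let $\Delta$ be an $n$-vertex triangulation of a connected $d$-manifold, and let $\F$ be a field. Suppose that $\alpha\in H^i(\Delta;\F)$ and $\beta\in H^j(\Delta;\F)$ are linearly independent, where $1\leq i\leq j$.
\begin{enumerate}
\item[(a)] We have $n\geq 3(d+1)-2i-j$.
\item[(b)] If $\Delta$ is centrally symmetric, then $n\geq 4(d+1)-2i-2j$.
\end{enumerate}
\end{theorem}

The triangulation need not be piecewise linear, and no assumption is made on the product $\alpha\beta$. The Klee--Novik complexes attain equality in (b), with $j=d-i$. Torsion in $H_k(\Delta;\Z)$, for $k\geq1$, gives classes of degrees $k$ and $k+1$ over a prime field, and so forces $n\geq 3d+2-3k$. The theorem also determines the homology of manifolds whose vertex numbers lie well above that of a sphere product.

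\begin{theorem}\label{rigid}
Let $M$ be a closed connected orientable $d$-manifold, and put $h=\lfloor d/2\rfloor$. Let $k$ be the least positive integer with $H_k(M;\Z)\neq0$, and assume that $k<h$. Suppose that $M$ has
\begin{enumerate}
\item[(a)] a triangulation with fewer than $3(d+1)-2k-h$ vertices, or
\item[(b)] a cs triangulation with fewer than $4(d+1)-2k-2h$ vertices.
\end{enumerate}
Then $M$ has the integral homology of $\Sp^k\times\Sp^{d-k}$. In case (b), the involution acts on $H_k(M;\Z)\cong\Z$ as multiplication by $(-1)^{k+1}$.
\end{theorem}

The leading terms in Theorem \ref{main} cannot be improved, and the correction terms have the right order of magnitude.

\begin{theorem}\label{sums}
Let $1\leq k\leq d/2$, and let $M$ be the connected sum of two copies of $\Sp^k\times\Sp^{d-k}$. Then
\[
3d+3-3k\leq\mu(M)\leq 3d+7-k
\quad\text{and}\quad
4d+4-4k\leq\mucs(M)\leq 4d+8-2k.
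\]
\end{theorem}

For fixed $k$ and large $d$, central symmetry thus costs a bounded number of vertices for one sphere product, but a factor of $4/3$ for the connected sum of two. We should say plainly where these results stop. They do not give the exact value of $\mu(\Sp^k\times\Sp^{d-k})$. They also do not improve the leading term of the known bounds when all the intermediate homology lies near the middle dimension.

All of our lower bounds come from the following statement, which holds for Buchsbaum complexes (see Section 2). Here $p_a$ is the projection of a power of $|\Delta|$ onto its $a$-th factor.

\begin{theorem}\label{faces}
Let $\Delta$ be a $d$-dimensional complex that is Buchsbaum over $\F$.
\begin{enumerate}
\item[(a)] Let $\gamma_{ab}\in H^*(\Delta;\F)$, for $1\leq a<b\leq r$, be homogeneous classes whose degrees sum to $s$. If
\[
\prod_{a<b}(p_a^*\gamma_{ab}-p_b^*\gamma_{ab})\neq0
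\quad\text{in } H^s(|\Delta|^r;\F),
\]
then $\Delta$ has pairwise disjoint faces $\sigma_1,\ldots,\sigma_r$ with $\sum_a|\sigma_a|\geq r(d+1)-s$.
\item[(b)] Let $\tau$ be a free simplicial involution of $\Delta$, and let $\alpha,\beta$ be homogeneous classes whose degrees sum to $s$. If
\[
(p_1^*\alpha-p_2^*\alpha)(p_1^*\beta-p_2^*\tau^*\beta)\neq0,
\]
then $\Delta$ has faces $\sigma_1,\sigma_2$ with $|\sigma_1|+|\sigma_2|\geq2(d+1)-s$ such that $\sigma_1,\tau\sigma_1,\sigma_2,\tau\sigma_2$ are pairwise disjoint.
\end{enumerate}
\end{theorem}

The idea is short enough to describe here. If the faces carrying two points meet, then the points are joined by a canonical path, so the class $p_1^*\gamma-p_2^*\gamma$ is supported on pairs of disjoint faces. A non-zero product of such classes is supported on tuples of pairwise disjoint faces, and a non-zero class of degree $s$ cannot be supported in codimension greater than $s$. The canonical path is familiar from the comparison of deleted products with configuration spaces; see Shapiro \cite{Sh}. Products of the zero-divisors $p_1^*\gamma-p_2^*\gamma$ were used by Farber \cite{Fa} to bound topological complexity. To our knowledge, their use for counting vertices is new.

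Section 2 collects the background we need. Section 3 contains the proof of Theorem \ref{faces}, and Section 4 derives Theorems \ref{main} and \ref{rigid} from it. The constructions for Theorem \ref{sums} are in Section 5. Section 6 treats products of several spheres, K\"uhnel's inequality and Buchsbaum complexes.

\section{Preliminaries}

All simplicial complexes are finite. A point $x$ of the geometric realization $|\Delta|$ is identified with its vector of barycentric coordinates $(x_v)$. Its \emph{support} is the face $\supp x=\{v:x_v>0\}$. The points with support $\sigma$ form the open simplex $\sigma^\circ$, and the points whose support contains $\sigma$ form the \emph{open star} of $\sigma$. A subcomplex $A\subseteq\Delta$ is \emph{induced} if it contains every face of $\Delta$ whose vertices all lie in $A$.

A pure $d$-dimensional complex $\Delta$ is \emph{Buchsbaum} over $\F$ if, for every non-empty face $\sigma$, the reduced cohomology of $\lk\sigma$ over $\F$ vanishes in all degrees other than $d-|\sigma|$. Every triangulation of a manifold, with or without boundary, is Buchsbaum over every field. So is every pure complex whose vertex links are shellable.

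An involution $\tau$ of $\Delta$ is \emph{free} if it fixes no point of $|\Delta|$. In that case $\sigma\cap\tau\sigma=\emptyset$ for every face $\sigma$. Indeed, a face containing both $v$ and $\tau v$ would contain a fixed point.

Unless stated otherwise, cohomology has coefficients in $\F$. We use the K\"unneth formula, the universal coefficient theorem, Poincar\'e duality, and the relative cup product
\[
H^*(X,U)\otimes H^*(X,U')\to H^*(X,U\cup U')
\]
for open sets $U,U'\subseteq X$. All of these can be found in \cite{Ha}.

Finally, we recall the construction of \cite{KN}. Let $C^*_D$ be the boundary complex of the $D$-dimensional cross polytope, with antipodal vertices $x_t,y_t$ for $1\leq t\leq D$. Its facets correspond to words of length $D$ in the letters $x$ and $y$. A \emph{switch} of a word is a pair of consecutive distinct letters. The complex $\B(k,D)$ is generated by the words with at most $k$ switches.

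\begin{theorem}[Klee--Novik \cite{KN}]\label{KNthm}
For $0\leq k\leq d$, the complex $\B(k,d+2)$ is a combinatorial manifold with boundary. Its boundary is a cs triangulation of $\Sp^k\times\Sp^{d-k}$ with $2d+4$ vertices.
\end{theorem}

\section{Finding disjoint faces}

The goal of this section is to prove Theorem \ref{faces}. We need two lemmas. The first provides the canonical path.

\begin{lemma}\label{path}
The set $U=\{(x,y)\in|\Delta|^2:\supp x\cap\supp y\neq\emptyset\}$ is open, and the two projections $U\to|\Delta|$ are homotopic.
\end{lemma}

\begin{proof}
The set $U$ is defined by $\sum_v x_vy_v>0$, so it is open. For $(x,y)\in U$, let $m(x,y)$ be the point with coordinates $x_vy_v/\sum_wx_wy_w$. It depends continuously on $(x,y)$, and its support is $\supp x\cap\supp y$. The segments from $x$ to $m(x,y)$ and from $m(x,y)$ to $y$ therefore lie in $|\Delta|$. They give the required homotopy.
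\end{proof}

The second lemma is a form of general position. We give $X=|\Delta|^r$ the product cell structure. Its open cells are the sets $\sigma_1^\circ\times\cdots\times\sigma_r^\circ$, where the faces $\sigma_a$ are non-empty.

\begin{lemma}\label{codim}
Let $\Delta$ be a $d$-dimensional Buchsbaum complex, and let $Z$ be a subcomplex of $X=|\Delta|^r$. If every cell of $Z$ has dimension less than $rd-s$, then $H^s(X,X\setminus Z)=0$.
\end{lemma}

\begin{proof}
We use induction on the number of cells of $Z$; the statement is trivial for $Z=\emptyset$. Let $e=\sigma_1^\circ\times\cdots\times\sigma_r^\circ$ be a maximal open cell of $Z$, and put $Z'=Z\setminus e$. The triple $(X,X\setminus Z',X\setminus Z)$ gives an exact sequence
\[
H^s(X,X\setminus Z')\to H^s(X,X\setminus Z)\to H^s(X\setminus Z',X\setminus Z).
\]
The first group vanishes by induction, so it suffices to show that the last one does.

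Let $S_a$ be the open star of $\sigma_a$, and let $S=S_1\times\cdots\times S_r$. The set $S$ is an open neighborhood of $e$. It is the union of the open cells whose closures contain $e$, so it is disjoint from $Z'$. Since $e$ is closed in $X\setminus Z'$, excision identifies the last group with $H^s(S,S\setminus e)$.

The pair $(S,S\setminus e)$ is the product of the pairs $(S_a,S_a\setminus\sigma_a^\circ)$. The star $S_a$ is homeomorphic to the product of $\sigma_a^\circ$ with the open cone over $\lk\sigma_a$, and $\sigma_a^\circ$ corresponds to the apex. Hence
\[
H^q(S_a,S_a\setminus\sigma_a^\circ)\cong\widetilde H^{q-1}(\lk\sigma_a).
\]
As $\Delta$ is Buchsbaum, this group vanishes unless $q=d-\dim\sigma_a$. By the K\"unneth formula, $H^*(S,S\setminus e)$ is concentrated in degree $rd-\dim e$, which is greater than $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{faces}(a)]
For $a<b$, let $U_{ab}\subseteq X=|\Delta|^r$ be the set of tuples whose $a$-th and $b$-th entries have intersecting supports. By Lemma \ref{path}, this set is open and $p_a^*\gamma_{ab}-p_b^*\gamma_{ab}$ restricts to zero on it. This class therefore lifts to $H^*(X,U_{ab})$.

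The complement of $\bigcup_{a<b}U_{ab}$ is the subcomplex $Z$ consisting of the cells $\sigma_1^\circ\times\cdots\times\sigma_r^\circ$ with $\sigma_1,\ldots,\sigma_r$ pairwise disjoint. The relative cup product of the lifts is an element of $H^s(X,X\setminus Z)$, and its image in $H^s(X)$ is non-zero by assumption. By Lemma \ref{codim}, $Z$ has a cell of dimension at least $rd-s$. For this cell, $\sum_a(|\sigma_a|-1)\geq rd-s$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{faces}(b)]
Let $X=|\Delta|^2$, let $U$ be as in Lemma \ref{path}, and put $U'=\{(x,y):(x,\tau y)\in U\}$. On $U$ we have $p_1\simeq p_2$, and on $U'$ we have $p_1\simeq\tau p_2$. Thus the two factors of the given product lift to $H^*(X,U)$ and $H^*(X,U')$, respectively.

As in part (a), the subcomplex $Z=X\setminus(U\cup U')$ has a cell $\sigma_1^\circ\times\sigma_2^\circ$ of dimension at least $2d-s$. The face $\sigma_1$ is disjoint from $\sigma_2$ and from $\tau\sigma_2$. Applying $\tau$ shows that $\tau\sigma_1$ is also disjoint from both. Finally, $\sigma_a\cap\tau\sigma_a=\emptyset$ because $\tau$ is free.
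\end{proof}

\section{The lower bounds}

It remains to find non-zero products. Throughout this section $\Delta$ is a connected $d$-dimensional Buchsbaum complex with $n$ vertices, so Theorem \ref{main} is proved in this greater generality. Write
\[
H^*(\Delta)=\F\cdot1\oplus H^+,
\]
where $H^+$ is the part of positive degree, and abbreviate $p_a^*\gamma$ to $\gamma_a$. By the K\"unneth formula, $(H^+)^{\otimes r}$ is a direct summand of $H^*(|\Delta|^r)$. We call the component of a class in this summand its \emph{reduced part}.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Consider the class
\[
(\alpha_1-\alpha_2)(\alpha_1-\alpha_3)(\beta_2-\beta_3)\in H^{2i+j}(|\Delta|^3).
\]
A term of its expansion contributes to the reduced part only if its three factors have distinct subscripts. There are exactly two such terms, namely $-\alpha_1\alpha_3\beta_2$ and $\alpha_2\alpha_1\beta_3$. The reduced part is therefore
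\[
\pm\,\alpha\otimes\beta\otimes\alpha\ \pm\ \alpha\otimes\alpha\otimes\beta.
\]
This is non-zero because $\alpha$ and $\beta$ are linearly independent. By Theorem \ref{faces}(a), three pairwise disjoint faces of $\Delta$ together have at least $3(d+1)-2i-j$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\tau$ be the involution. The reduced part of $(\alpha_1-\alpha_2)(\beta_1-(\tau^*\beta)_2)$ is
\begin{equation}\label{reduced}
-\,\alpha\otimes\tau^*\beta-(-1)^{ij}\,\beta\otimes\alpha.
\end{equation}
The first tensor factors $\alpha$ and $\beta$ are linearly independent, and the second tensor factors are non-zero. Hence \eqref{reduced} is non-zero. Theorem \ref{faces}(b) gives four pairwise disjoint faces with at least $2\bigl(2(d+1)-i-j\bigr)$ vertices in total.
\end{proof}

The same computation applies to a single class on which the involution acts with the wrong sign.

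\begin{lemma}\label{sign}
Let $\tau$ be a free simplicial involution of $\Delta$, and let $\alpha\in H^k(\Delta)$ with $k\geq1$. If $\tau^*\alpha\neq(-1)^{k+1}\alpha$, then $n\geq4(d+1)-4k$.
\end{lemma}

\begin{proof}
For $\beta=\alpha$, the expression \eqref{reduced} equals $-\alpha\otimes(\tau^*\alpha+(-1)^k\alpha)$, which is non-zero. Now apply Theorem \ref{faces}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Under either hypothesis, Theorem \ref{main} gives the following statement.
\begin{quote}
$(*)$ Over no field does $M$ have two linearly independent cohomology classes of degrees $k$ and $j$ with $k\leq j\leq h$.
\end{quote}
If $H_k(M;\Z)$ had $p$-torsion, then $H^k(M;\F_p)$ and $H^{k+1}(M;\F_p)$ would both be non-zero. Since $k+1\leq h$, this contradicts $(*)$. Hence $H_k(M;\Z)$ is free, and by $(*)$ it has rank one.

In particular, $H^k(M;\F)\neq0$ for every field $\F$. By $(*)$, we have $H^j(M;\F)=0$ for all $k<j\leq h$ and all $\F$. It follows that $H_j(M;\Z)=0$ for these $j$. Thus the homology of $M$ in degrees at most $h$ consists of one copy of $\Z$ in degree $0$ and one in degree $k$.

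For $j>h$ we have $d-j\leq h$. Poincar\'e duality and the universal coefficient theorem give
\[
H_j(M;\Z)\cong H^{d-j}(M;\Z)\cong\operatorname{Hom}(H_{d-j}(M;\Z),\Z).
\]
So $M$ has the homology of $\Sp^k\times\Sp^{d-k}$.

In case (b), the triangulation has fewer than $4(d+1)-4k$ vertices. The last assertion follows from Lemma \ref{sign} with $\F=\mathbb Q$.
\end{proof}

\section{Connected sums with few vertices}

In this section we prove Theorem \ref{sums}. The two lower bounds are Theorem \ref{main} with $i=j=k$. For the upper bounds, we form connected sums along a ball with more vertices than a simplex.

Fix $1\leq k\leq d/2$, and let $\Gamma=\partial\B(k,d+2)$. Consider the words $u_1\cdots u_{d+1}$ such that
\begin{itemize}
\item the letters $u_1,u_3,\ldots,u_{2k+1}$ are $x,y,x,y,\ldots$;
\item $u_t=u_{2k+1}$ for $2k+1<t\leq d+1$;
\item the letters $u_2,u_4,\ldots,u_{2k}$ are arbitrary.
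\end{itemize}
Let $A\subseteq C^*_{d+1}\subset C^*_{d+2}$ be the complex generated by these $2^k$ words, and let $\rho$ be the face formed by the $d+1-k$ prescribed letters. The complex $A$ is the join of the simplex $\rho$ with a copy of $C^*_k$. It is therefore a combinatorial $d$-ball with $d+1+k$ vertices, and its interior faces are those containing $\rho$.

\begin{lemma}\label{ball}
The ball $A$ is an induced subcomplex of both $C^*_{d+1}$ and $\Gamma$.
\end{lemma}

\begin{proof}
Each of the words above has exactly $k$ switches. Of its two extensions by a letter in position $d+2$, one has $k$ switches and the other has $k+1$. The word therefore lies in exactly one facet of $\B(k,d+2)$, so it is a facet of $\Gamma$. Thus $A\subseteq\Gamma$.

A face of $C^*_{d+2}$ whose vertices lie in $A$ uses at most one letter in each position, and so is contained in one of these words. Hence $A$ is induced in $C^*_{d+2}$, and therefore in every subcomplex that contains it.
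\end{proof}

Suppose that two closed combinatorial $d$-manifolds both contain $A$ as an induced subcomplex and share no other vertices. Their intersection is then exactly $A$. Deleting the faces that contain $\rho$ from their union gives a triangulation of their connected sum. We refer to this as \emph{summing along $A$}. Since $\Sp^k\times\Sp^{d-k}$ has an orientation-reversing homeomorphism, orientations play no role below. By Theorem \ref{KNthm}, summing with a copy of $\Gamma$ along $A$ adds
\[
(2d+4)-(d+1+k)=d+3-k
\]
new vertices.

\begin{proof}[Proof of Theorem \ref{sums}]
Summing two copies of $\Gamma$ along $A$ gives a triangulation of $M$ with $(2d+4)+(d+3-k)=3d+7-k$ vertices.

For the cs bound, start with the sphere $C^*_{d+1}$ and sum it with a copy of $\Gamma$ along $A$. Let $W$ be the set of new vertices. The faces of the resulting complex that avoid $W$ are the faces of $C^*_{d+1}$ that do not contain $\rho$. No vertex of $\rho$ lies in the antipodal ball $-A$, so $-A$ is still an induced subcomplex.

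Now sum along $-A$ with a second copy of $\Gamma$, attached by the antipodal image of the first attaching map. Call its set of new vertices $W'$. The result triangulates $M$ and has
\[
2(d+1)+2(d+3-k)=4d+8-2k
\]
vertices.

The antipodal map of $C^*_{d+1}$ extends to a simplicial involution that exchanges $W$ and $W'$. No face meets both $W$ and $W'$, so an invariant face would lie in $C^*_{d+1}$, where the antipodal map is free. The extended involution is therefore free.
\end{proof}

\section{Remarks on products and on K\"uhnel's inequality}

Theorem \ref{faces} gives more than three disjoint faces when the cohomology ring has suitable products.

\begin{proposition}\label{products}
Let $\Delta$ be a connected $d$-dimensional Buchsbaum complex with $n$ vertices. Let $\alpha^{(1)},\ldots,\alpha^{(\ell)}$ be homogeneous classes of positive degrees summing to $s$. Suppose that each has square zero and that their product is non-zero. Then
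\[
n\geq2\ell(d+1)-(2\ell-1)s.
\]
\end{proposition}

\begin{proof}
The square-free monomials in the classes $\alpha^{(t)}$ are linearly independent. Indeed, given a non-trivial relation, choose a monomial in it that is minimal under inclusion, and multiply the relation by the complementary monomial. Only a non-zero multiple of the full product survives, which is a contradiction. By the K\"unneth formula, the square-free monomials in the classes $\alpha^{(t)}_a$, for $1\leq a\leq2\ell$, are linearly independent in $H^*(|\Delta|^{2\ell})$.

The complete graph on $\Z/2\ell\Z$ is the edge-disjoint union of $\ell$ Hamiltonian paths $P_1,\ldots,P_\ell$. In Walecki's classical decomposition, $P_t$ is the path $t,\,t+1,\,t-1,\,t+2,\,\ldots,\,t+\ell$. Set $\gamma_{ab}=\alpha^{(t)}$ for each edge $ab$ of $P_t$.

In the product $\prod_{ab\in P_t}(\alpha^{(t)}_a-\alpha^{(t)}_b)$, the monomial that omits a given end of $P_t$ has coefficient $\pm1$. These products involve disjoint sets of variables for different $t$, so their product is non-zero. It has degree $(2\ell-1)s$, and Theorem \ref{faces}(a) applies with $r=2\ell$.
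\end{proof}

\begin{corollary}
For positive integers $a_1,\ldots,a_\ell,L$,
\[
\mu(\Sp^{a_1}\times\cdots\times\Sp^{a_\ell}\times\Sp^L)\geq2\ell(L+1)+a_1+\cdots+a_\ell.
\]
\end{corollary}

As $L\to\infty$, the cup-product bound of \cite{GMP} for this manifold has leading term $(\ell+1)L$. The coefficient $2\ell$ in Proposition \ref{products} is optimal for $\ell=1$ by Theorem \ref{KNthm}. It is also optimal for $\ell=2$. Indeed, K\"uhnel and Lassmann \cite{KL} triangulated $\Sp^{d-2}$-bundles over the two-dimensional torus with $4d+3$ vertices. For $d\geq4$, the $\F_2$-cohomology of the torus injects into that of such a bundle, by the Gysin sequence. Proposition \ref{products} then gives the lower bound $4d-2$. These triangulations are therefore minimal up to five vertices in every dimension $d\geq 4$.

We turn to inequality \eqref{kuhnel}. Fix $k$ and $b_k$. Equality in \eqref{kuhnel} requires $n=(1+b_k^{1/(k+1)}+o(1))d$. Comparing this with Theorem \ref{main}(a) gives the following.

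\begin{corollary}
If $2\leq b_k<2^{k+1}$, then equality in \eqref{kuhnel} is impossible for all sufficiently large $d$.
\end{corollary}

For example, let $k=1$ and $b_1=3$. Equality together with $n\geq3d$ implies $(2d-1)(2d-2)\leq3(d+2)(d+1)$, that is, $d\leq15$. Bagchi and Datta \cite{BD} found an example with $(d,n)=(4,15)$. The numerically admissible pair $(d,n)=(19,56)$ is now ruled out, as are all larger ones.

Among Buchsbaum complexes, the largest possible $k$-th Betti number jumps from $1$ to at least $2^{k+1}$ near $3d$ vertices. To see this, we enlarge the alphabet in the definition of $\B(k,D)$. For $q\geq2$ and $D>k\geq0$, let $\W_q(k,D)$ be the following complex. Its vertices are the pairs $(t,c)$, where $1\leq t\leq D$ is a position and $1\leq c\leq q$ is a letter. A set of vertices is a face if it uses each position at most once and its letters, read in order, have at most $k$ switches. Thus $\W_2(k,D)=\B(k,D)$. The next proof adapts the shelling argument of \cite{KN}.

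\begin{proposition}
The complex $\W_q(k,d+1)$ is a $d$-dimensional Buchsbaum complex with $q(d+1)$ vertices. It is homotopy equivalent to a wedge of $(q-1)^{k+1}$ spheres of dimension $k$.
\end{proposition}

\begin{proof}
Put $D=d+1$, and fix a vertex $v$ in position $p$. For a face $\sigma\ni v$, obtain $\Fill(\sigma)$ by giving each empty position the letter of the nearest occupied position in the direction of $p$. This creates no new switches, so $\Fill(\sigma)$ is a face with $D$ vertices. In particular, the complex is pure.

For a facet $\varphi\ni v$, let $\Res(\varphi)$ be the set of vertices of $\varphi$, other than $v$, whose letter differs from that of the adjacent position in the direction of $p$. For $v\in\sigma\subseteq\varphi$, we have $\Fill(\sigma)=\varphi$ if and only if $\Res(\varphi)\subseteq\sigma$. Order the facets containing $v$ by increasing $|\Res(\varphi)|$. Among facets with equal $|\Res(\varphi)|$, order by decreasing total distance from $p$ of the positions in $\Res(\varphi)$, and break any remaining ties arbitrarily.

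Let $v\in\sigma\subseteq\varphi$ and $\varphi'=\Fill(\sigma)$. Each element of $\Res(\varphi')$ lies at an occupied position $t$ of $\sigma$. Its letter differs from that of the next occupied position $t'$ in the direction of $p$. Hence $\Res(\varphi)$ has an element between $t'$ and $t$, where $t'$ is excluded and $t$ is included. These intervals are disjoint, so we get an injection $\Res(\varphi')\to\Res(\varphi)$ that does not increase the distance from $p$.

Consequently, either $\varphi'$ precedes $\varphi$, or the two sets occupy the same positions. In the second case $\Res(\varphi)\subseteq\sigma$, and so $\varphi'=\varphi$. This shows that our order is a shelling of $\lk v$ with restriction faces $\Res(\varphi)$. The complex is therefore Buchsbaum.

For the homotopy type, use induction on $k$. The complex $\W_q(0,D)$ is a disjoint union of $q$ simplices. For $k\geq1$, the closed stars of the $q$ vertices in position $D$ cover $\W_q(k,D)$. These stars are contractible, and any two of them intersect in $\W_q(k-1,D-1)$. Hence $\W_q(k,D)$ is homotopy equivalent to the join of $\W_q(k-1,D-1)$ with $q$ points, and the result follows.
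\end{proof}

For $q\geq3$ and $k\geq1$ these complexes are not manifolds, since some ridges lie in $q$ facets. We close with three questions that our methods do not settle.

\begin{question}
For fixed $k\geq2$, can the connected sum of $2^{k+1}$ copies of $\Sp^k\times\Sp^{d-k}$ be triangulated with $(3+o(1))d$ vertices?
\end{question}

\begin{question}
What are the correct coefficients of $k$ in Theorem \ref{sums}?
\end{question}

\begin{question}
Does $\Sp^k\times\Sp^k\times\Sp^k$ have a triangulation with $O(k)$ vertices?
\end{question}

\end{document}
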